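# Planar AdS multi-NUT black holes in Einstein and Einstein-Maxwell gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar AdS spacetimes with unequal NUT parameters have been regarded as forbidden in Einstein gravity, and were recently obtained by adding axions or curvature-squared terms. We prove that neither ingredient is needed. Once the transverse warp factors are left free, the vacuum Einstein equations admit planar black holes with any number $k$ of arbitrary NUT parameters, in every dimension $D\geq 2k+2$. The same holds in Einstein-Maxwell theory for an explicit range of horizon fields, which gives charged multi-NUT spacetimes. We then count the vacuum solutions. There are none below a minimal temperature, while at high temperature there are exactly $2^k$, one for each subset of the NUT planes, and we obtain the leading horizon area of each. As a byproduct, the planar Taub-NUT-AdS black holes in $D\geq6$ turn out not to be unique even when all NUT parameters coincide.

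## I. Introduction

In the AdS/CFT correspondence [1], a planar black hole describes a plasma at rest, and a NUT parameter gives that plasma a uniform vorticity [2,3]. In higher dimensions each spatial plane can carry its own vorticity. The natural boundary metric is then

$$
ds^2_\partial=-\sigma^2+\sum_{i=1}^k d\Sigma_i^2+d\vec w^{\,2},\qquad \sigma=dt+2\sum_{i=1}^k n_iB_i, \tag{1}
$$

where $d\Sigma_i^2=dx_i^2+dy_i^2$, $B_i=\frac12(x_i\,dy_i-y_i\,dx_i)$, and $\vec w\in\mathbb R^m$ collects any untwisted directions. For $m=0$ and equal NUT parameters $n_i$, a dual black hole is known in closed form [4]. Mann and Stelea studied unequal parameters and found that, for flat planes, their ansatz requires $\Lambda(n_i^2-n_j^2)=0$ [5].

Corral, Erices, Flores-Alfonso and Hernandez recently rederived this constraint and interpreted it as a no-go result for Einstein-AdS gravity [6]. They obtained the first planar AdS multi-NUT spacetimes by changing the theory, either with axionic scalars or with an $R^2$ term at a special coupling. They left open the problem of charging such spacetimes. Charged solutions with a single NUT parameter are known [7], but Srinivasan and Ortaggio have shown that the aligned Kerr-Schild procedure that generates them cannot charge the multi-NUT metrics [8].

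Two other works are close to ours. Brihaye and Radu constructed five-dimensional AdS solutions with one NUT parameter numerically, using independent metric functions [9]. Chruściel, Delay and Klinger obtained stationary AdS black holes as small deformations of nondegenerate static ones [10]. Neither construction reaches arbitrary unequal $n_i$.

In this paper we show that the obstruction belongs to the ansatz. Pure Einstein gravity has black holes with boundary (1) for all $n_i$, and so does Einstein-Maxwell theory. No smallness condition is placed on the NUT parameters. The main tool is a radial version of Wald's proof of cosmic no-hair for homogeneous cosmologies [11], which applies because a timelike twist enters the radial constraint with a favorable sign. We also determine the exact number of vacuum solutions at high temperature. The solutions are established by existence proofs and are not given in closed form.

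In Sec. II we locate the assumption behind the no-go result and derive the general field equations. In Sec. III we construct the neutral and charged black holes. In Sec. IV we count the neutral ones and compute their areas. Section V contains our conclusions.

## II. The no-go result and a wider ansatz

Let $D=d+1$ with $d=2k+1+m$, $k\geq1$ and $m\geq0$, and set the AdS radius to one. The action $\frac1{16\pi}\int\sqrt{|g|}\,[R+d(d-1)-F^2]$ gives

$$
R_{\mu\nu}=-d\,g_{\mu\nu}+2F_{\mu\lambda}F_\nu{}^\lambda-\frac{F^2}{d-1}g_{\mu\nu},\qquad dF=0,\qquad d\star F=0. \tag{2}
$$

We consider

$$
\begin{aligned}
ds^2&=-a^2\sigma^2+d\rho^2+\sum_{i=1}^k b_i^2\,d\Sigma_i^2+b_{k+1}^2\,d\vec w^{\,2},\\
F&=E\,a\,d\rho\wedge\sigma+\sum_{i=1}^kH_i\,b_i^2\,dx_i\wedge dy_i,
\end{aligned}\tag{3}
$$

where all functions depend only on $\rho$. Reflections allow us to take $n_i\geq0$.

Indices $i,j$ run from $1$ to $k$. The index $\alpha$ also takes the value $k+1$ when $m>0$, with $n_{k+1}=H_{k+1}=0$. The multiplicities are $d_i=2$ and $d_{k+1}=m$. With a prime denoting $d/d\rho$, define

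$$
L_0=\frac{a'}{a},\qquad L_\alpha=\frac{b_\alpha'}{b_\alpha},\qquad q_\alpha=\frac{n_\alpha a}{b_\alpha^2},\qquad h=\sum_\alpha d_\alpha L_\alpha,\qquad \theta=L_0+h,
$$

$$
|L|^2=L_0^2+\sum_\alpha d_\alpha L_\alpha^2,\qquad W=\sum_i q_i^2,\qquad H^2=\sum_iH_i^2,\qquad U=E^2+H^2 .
$$

By symmetry, the Ricci tensor is diagonal in the natural orthonormal frame. Its components are

$$
R^0{}_0=-L_0'-\theta L_0-2W,\qquad R^\alpha{}_\alpha=-L_\alpha'-\theta L_\alpha+2q_\alpha^2,\qquad R^\rho{}_\rho=-\theta'-|L|^2 . \tag{4}
$$

Equations (2) imply $R^0{}_0=R^\rho{}_\rho$. In the coordinate $r$ defined by $dr=a\,d\rho$, this reads

$$
\sum_\alpha d_\alpha\left(\frac{\partial_r^2b_\alpha}{b_\alpha}-\frac{n_\alpha^2}{b_\alpha^4}\right)=0. \tag{5}
$$

The choice $b_i^2=r^2+n_i^2$ made in Refs. [5,6] sets each term of this sum to zero separately. The field equations require only the sum to vanish. The no-go computation is therefore correct for that choice, but it does not constrain the general metric (3).

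For general $b_\alpha$, Eqs. (2) become the autonomous polynomial system

$$
\begin{aligned}
L_0'&=d-\theta L_0-2W+J_0, & L_\alpha'&=d-\theta L_\alpha+2q_\alpha^2-J_\alpha,\\
E'&=-hE-2\sum_iq_iH_i, & H_i'&=-2L_iH_i+2q_iE,\\
q_i'&=(L_0-2L_i)q_i,
\end{aligned}\tag{6}
$$

where

$$
J_0=\frac{2(d-2)E^2+2H^2}{d-1},\qquad J_\alpha=2H_\alpha^2+\frac{2(E^2-H^2)}{d-1},
$$

together with the radial equation

$$
\theta'=d+J_0-|L|^2 . \tag{7}
$$

Since $\sum_\alpha d_\alpha J_\alpha=2U$, the system (6) gives

$$
\theta'+\theta^2=d^2+2W+J_0-2U,\qquad U'=-2hE^2-4\sum_iL_iH_i^2 . \tag{8}
$$

Hence Eq. (7) is equivalent to the constraint

$$
\mathcal C:=\frac{d-1}{d}(\theta^2-d^2)-\left(|L|^2-\frac{\theta^2}{d}\right)-2W+2U=0. \tag{9}
$$

Here $|L|^2\geq\theta^2/d$ by the Cauchy-Schwarz inequality. Differentiating $\mathcal C$ and using $J_0+J_\alpha=2E^2+2H_\alpha^2$, one finds $\mathcal C'=-2\theta\,\mathcal C$.

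By a *black hole* we mean a solution of the form (3) on $0<\rho<\infty$ with two properties:

- The functions $a/\rho$, $b_\alpha$, $E$ and $H_i$ extend to smooth even functions at $\rho=0$, with $b_\alpha(0)>0$ and $\kappa:=a'(0)>0$.
- As $\rho\to\infty$, the functions $e^{-\rho}a$ and $e^{-\rho}b_\alpha$ tend to a common positive limit.

The second property says that the conformal boundary is (1). For $m=0$ this is the boundary of the axionic solutions of Ref. [6]. The temperature is $T=\kappa/2\pi$, and the horizon area per unit boundary volume is $A=\prod_\alpha b_\alpha(0)^{d_\alpha}$. The *horizon data* are

$$
\nu_i=\frac{\kappa\,n_i}{b_i(0)^2},\qquad E(0),\qquad H_i(0).
$$

## III. Multi-NUT black holes in Einstein and Einstein-Maxwell gravity

**Theorem 1.** *Fix horizon fields satisfying*

$$
U(0)=E(0)^2+\sum_iH_i(0)^2<\frac{d(d-1)}{2(d-2)} . \tag{10}
$$

*(a) For every $\nu\in[0,\infty)^k$ and $\kappa>0$, there is exactly one black hole with these data. It extends analytically across the horizon, its exterior is free of curvature singularities, and it is asymptotically locally AdS.*

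*(b) For every choice of $n_1,\dots,n_k>0$ and every $N>0$, there is such a black hole with NUT parameters $n_i$ and $\sum_i\nu_i=N$.*

Thus every set of NUT parameters is realized by a continuum of black holes. They are vacuum solutions when $U(0)=0$, and they carry electric flux $AE(0)$ through the horizon otherwise.

### A. The horizon

The local problem is a singular initial value problem of the standard cohomogeneity-one type [12], and we solve it directly. Put $L_0=1/\rho+l$, $q_i=\rho\,\hat q_i$ and $Y=(l,L_\alpha,\hat q_i,E,H_i)$. Then (6) takes the form

$$
\rho Y'+MY=\rho\,\mathcal G(\rho,Y),\qquad MY=(2l+h,\,L_\alpha,\,0,\,0,\,0),
$$

with $\mathcal G$ polynomial. The matrix $M$ is diagonalizable, with eigenvalues $2$, $1$ and $0$. Regularity requires $Y(0)=(0,0,\nu_i,E(0),H_i(0))\in\ker M$, so the problem is equivalent to

$$
Y(\rho)=Y(0)+\rho\int_0^1u^M\,\mathcal G\big(u\rho,Y(u\rho)\big)\,du .
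$$

The right-hand side is a contraction for small complex $\rho$. There is therefore a unique solution, analytic in $\rho$ and in the data. By uniqueness, $l$ and $L_\alpha$ are odd and the other components are even.

Define

$$
\hat a=\rho\,e^{\int_0^\rho l},\qquad \hat b_\alpha=e^{\int_0^\rho L_\alpha},\qquad v=\hat a\prod_\alpha\hat b_\alpha^{\,d_\alpha}.
$$

Then $q_i=\nu_i\hat a/\hat b_i^2$ and $v'=\theta v$, so $v^2\mathcal C$ is constant. At the horizon $v\to0$, while $\mathcal C$ stays bounded because $\theta^2-L_0^2=h(2L_0+h)$ does. Hence $\mathcal C\equiv0$.

In the coordinates $X^\pm=\rho\,e^{\pm\kappa t}$, the expressions $\rho^2$, $\rho^2\sigma$, $\rho\,d\rho\wedge\sigma$ and $d\rho^2-\kappa^2\rho^2\sigma^2$ are all analytic. The parities just found then show that the metric and $F$ extend analytically through a bifurcate Killing horizon.

### B. The exterior

Since $d\geq3$, both $J_0$ and $J_\alpha$ are at most $\frac{2(d-2)}{d-1}U$. By (10),

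$$
\delta:=d-\frac{2(d-2)}{d-1}U(0)>0 .
$$

Near the horizon $L_\alpha>0$, because $L_\alpha'(0)=[d-J_\alpha(0)]/2>0$. As long as all $L_\alpha\geq0$, Eq. (8) gives $U\leq U(0)$, and then (6) gives $(vL_\alpha)'\geq\delta v$. So no $L_\alpha$ can return to zero, and $U\leq U(0)$ throughout the interval of existence.

The constraint can be written as

$$
\theta^2=|L|^2+2W+\big[d(d-1)-2U\big],
$$

and the bracket is positive by (10). Thus $\theta$ stays positive and controls $L_0$, $L_\alpha$ and $q_i$. Equation (7) gives $\theta'\leq2d-\theta^2/d$, so $\theta$ is bounded above away from the horizon. All variables remain bounded there, and the solution exists for all $\rho>0$.

For $\rho\geq1$ we have $L_\alpha'\geq\delta-(\sup_{\rho\ge1}\theta)L_\alpha$, so the $L_\alpha$ are bounded below by a positive constant. Equation (8) then gives $U\to0$.

We now apply Wald's argument [11]. Equation (9) gives $\liminf\theta\geq d$. Equation (7) gives $\theta'\leq d-\theta^2/d+o(1)$, and so $\limsup\theta\leq d$. Hence $\theta\to d$, and (9) forces $W\to0$ and $|L|^2-\theta^2/d\to0$. The solution converges to the fixed point

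$$
L_0=L_\alpha=1,\qquad q_i=E=H_i=0, \tag{11}
$$

which is Poincaré AdS.

In vacuum this argument can start from any point with $\mathcal C=0$ and $\theta>0$. Indeed, (9) and (7) then give $\theta\geq d$ and $\theta'\leq d-\theta^2/d\leq0$ directly. We will use this fact in Sec. IV.

### C. The boundary

The linearization of (6) at (11) has eigenvalues $-d$ and $-2d$ in the $L$ directions, $-1$ for $q_i$, $-2$ for $H_i$, and $1-d$ for $E$. The fixed point is a sink, so convergence is exponential and $L_0-1$ and $L_\alpha-1$ are integrable.

Equations (6) and (8) then give $q_i=O(e^{-\rho})$ and $U=O(e^{-4\rho})$. Inserting these into the $L$ equations, whose linear decay rates are at least $3$, gives

$$
L_0-1=O(e^{-2\rho}),\qquad L_\alpha-1=O(e^{-2\rho}).
$$

The frame components of the Riemann tensor are polynomials in the variables of (6). They are therefore bounded for $\rho\geq1$ and tend to their AdS values.

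For a point $P$ in the open basin of (11), define integrals along the trajectory starting at $P$:

$$
\Gamma_0(P)=\int_0^\infty(L_0-1)\,d\rho,\qquad \Gamma_\alpha(P)=\int_0^\infty(L_\alpha-1)\,d\rho . \tag{12}
$$

The trajectory and its derivative with respect to $P$ converge exponentially, locally uniformly in $P$. These functions are therefore $C^1$. It follows that

$$
R_\alpha:=\lim_{\rho\to\infty}\frac{\hat a^2}{\hat b_\alpha^2}
$$

is a positive $C^1$ function of the horizon data.

The normalization at infinity now fixes the metric uniquely:

$$
a=\kappa\hat a,\qquad b_\alpha=\kappa\sqrt{R_\alpha}\;\hat b_\alpha,\qquad n_i=\kappa\,\nu_iR_i,\qquad A=\kappa^{d-1}\prod_\alpha R_\alpha^{d_\alpha/2}. \tag{13}
$$

This proves part (a).

For part (b), consider the simplex $\{\nu_i\geq0,\ \sum_i\nu_i=N\}$ and its continuous self-map

$$
\nu_i\longmapsto N\,\frac{\nu_iR_i}{\sum_j\nu_jR_j}.
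$$

This map sends every face into itself, and so does its linear homotopy to the identity. It therefore has degree one and is onto. So all ratios $n_1:\dots:n_k$ occur, and the overall scale is set by choosing $\kappa$ in (13). This completes the proof. $\square$

The one-forms $B_i$ are globally smooth, so there are no Misner strings and $t$ need not be periodic. As in other planar NUT spacetimes [13], circles of large radius in a twisted plane are closed timelike curves.

## IV. Counting the vacuum multi-NUT black holes

We now set $F=0$ and prescribe both the boundary metric and the temperature.

**Theorem 2.** *Fix $n_1,\dots,n_k>0$.*

*(a) Every vacuum black hole satisfies $8\kappa^2>\sum_in_i^2$.*

*(b) There is a $\kappa_*(n)$ such that, for each $\kappa>\kappa_*$, there are exactly $2^k$ vacuum black holes. They are labelled by the subsets $S\subseteq\{1,\dots,k\}$. With $\omega=2|S|+1$, their areas satisfy*

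$$
A_S=\left(\frac{2\omega\kappa}{d}\right)^{d-1}\prod_{i\in S}\left(\frac{n_i}{2\kappa}\right)^{2d/\omega}\big[1+o(1)\big],\qquad\kappa\to\infty . \tag{14}
$$

In particular, the area on the branch $S$ scales as $T^{d/\omega-1}$. By Theorem 1, the task in (b) is to count the solutions $\nu$ of $\nu_iR_i(\nu)=n_i/\kappa$.

### A. Minimal temperature

Equation (8) gives $v''\geq d^2v$, with $v(0)=0$ and $v'(0)=1$. Hence $v/\sinh(d\rho)$ is nondecreasing from the value $1/d$. Moreover $(vL_0)'\leq d\,v$, and $vL_0\to1$ at the horizon. Therefore

$$
L_0\leq\frac1v+\frac dv\int_0^\rho v\leq\frac{d}{\sinh d\rho}+\tanh\frac{d\rho}{2}.
$$

Integrating,

$$
\hat a\leq\frac2d\tanh\frac{d\rho}2\,\cosh^{2/d}\frac{d\rho}2\leq\frac2d\,e^\rho .
$$

Next, $\theta'\leq d-\theta^2/d$ implies $\theta\leq d\coth\rho$, so (9) gives $2W\leq d(d-1)/\sinh^2\rho$. By (13),

$$
\frac1{\kappa^2}\sum_in_i^2=\lim_{\rho\to\infty}W\hat a^2\leq\frac{8(d-1)}{d}<8 .
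$$

This proves part (a).

### B. Comparison with the Ricci-flat solution

To count solutions we need control of arbitrarily large $\nu$. We obtain it by comparing the inner part of the geometry with the $\Lambda=0$ solution of Ref. [5].

Define $\tau$ by $d\tau=d\rho/v$, so that the horizon lies at $\tau=-\infty$. Write a dot for $d/d\tau$, and set $\zeta=e^{2\tau}$ and $u_\alpha=vq_\alpha$. The vacuum equations (6) become

$$
\frac{d^2\ln\hat a}{d\tau^2}=d\,v^2-2\sum_ju_j^2,\qquad \frac{d^2\ln\hat b_\alpha}{d\tau^2}=d\,v^2+2u_\alpha^2 . \tag{15}
$$

Let $\epsilon>0$ be a small constant, to be fixed below. We trade $\nu$ for $p\in(0,\infty)^k$ through

$$
\nu_i=\frac{2p_i}{C^2},\qquad C^2=\frac{\epsilon^2}{\prod_j(1+p_j^2)},
$$

and put $p_{k+1}=0$. The map $p\mapsto\nu$ preserves rays and increases from $0$ to $\infty$ along each, so it is a bijection. We fix the origin of $\tau$ by requiring $\hat a\simeq Ce^\tau$ at the horizon.

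Without the terms $d\,v^2$, Eqs. (15) are solved by

$$
\bar a^2=\frac{C^2\zeta}{\prod_j(1+p_j^2\zeta^2)},\qquad \bar b_\alpha^2=1+p_\alpha^2\zeta^2 .
$$

For this solution,

$$
g:=\bar v^2=\epsilon^2\zeta\prod_j\frac{1+p_j^2\zeta^2}{1+p_j^2},\qquad \bar u_\alpha=\frac{2p_\alpha\zeta}{1+p_\alpha^2\zeta^2}.
$$

For every $p$ we have $g\leq\epsilon^2e^{2\tau}$ on $\tau\leq0$, and $\int_{-\infty}^\infty\bar u_i^2\,d\tau=1$.

Write $\hat a=\bar a\,e^{\gamma_0}$ and $\hat b_\alpha=\bar b_\alpha e^{\gamma_\alpha}$, and set

$$
\eta=\gamma_0+\sum_\alpha d_\alpha\gamma_\alpha,\qquad \xi_\alpha=\eta+\gamma_0-2\gamma_\alpha .
$$

The exact equations are

$$
\ddot\gamma_0=d\,g\,e^{2\eta}-2\sum_j\bar u_j^2\,(e^{2\xi_j}-1),\qquad
\ddot\gamma_\alpha=d\,g\,e^{2\eta}+2\bar u_\alpha^2\,(e^{2\xi_\alpha}-1). \tag{16}
$$

By Sec. III A, the vector $\gamma=(\gamma_0,\gamma_\alpha)$ is analytic in $(\zeta,p)$ near $\zeta=0$ and vanishes there.

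We use the following estimate twice. Suppose that $y,\dot y=O(e^{2\tau})$ as $\tau\to-\infty$, and that $|\ddot y|\leq f+\mathcal M|y|$ with $f,\mathcal M\geq0$. Then, for $1\leq\lambda<2$,

$$
|y|+|\dot y|\leq e^{\lambda\tau}\exp\left(\int_{-\infty}^\tau\mathcal M\right)\int_{-\infty}^\tau e^{-\lambda\tau'}f(\tau')\,d\tau' . \tag{17}
$$

To see this, integrate twice to get $|y|+|\dot y|\leq\int_{-\infty}^\tau(1+\tau-\tau')|\ddot y|\,d\tau'$. Then use $1+\tau-\tau'\leq e^{\lambda(\tau-\tau')}$ and Gronwall's inequality. Below, $K$ denotes constants independent of $p$.

*Bound on $\gamma$.* While $|\gamma|\leq1$ and $\tau\leq0$, Eq. (16) gives

$$
|\ddot\gamma|\leq K\epsilon^2e^{2\tau}+K\sum_j\bar u_j^2\,|\gamma|,
$$

with $K$ also independent of $\epsilon$. Applying (17) with $\lambda=3/2$,

$$
|\gamma|+|\dot\gamma|\leq K\epsilon^2e^{3\tau/2}. \tag{18}
$$

We fix $\epsilon$ so that $K\epsilon^2<1/2$. By continuity, (18) then holds on all of $\tau\leq0$, for every $p$. In particular, $\tau=0$ lies at finite $\rho$.

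*Bound on the derivatives.* Let $\mu_i=\min(p_i,1/p_i)$ and $\mathcal D_i=p_i\,\partial/\partial p_i$. Direct differentiation gives

$$
\mathcal D_i\ln g=\frac2{1+p_i^2}-\frac2{1+p_i^2\zeta^2},\qquad |\mathcal D_i\bar u_i^2|\leq2\bar u_i^2 .
$$

Treating $p_i\leq1$ and $p_i\geq1$ separately, one finds for $\zeta\leq1$

$$
|\mathcal D_i\ln g|+\bar u_i^2\leq4\,(\mu_i/\zeta)^{1/8}.
$$

Differentiate (16) and use (18). The vector $y=\mathcal D_i\gamma$ then satisfies the hypothesis of (17) with

$$
f=K\mu_i^{1/8}e^{5\tau/4},\qquad \mathcal M=K\Big(g+\sum_j\bar u_j^2\Big).
$$

Taking $\lambda=1$,

$$
|\mathcal D_i\gamma|+|\mathcal D_i\dot\gamma|\leq K\mu_i^{1/8}\qquad(\tau\leq0). \tag{19}
$$

Since $\int_0^\infty\mu_i^{1/8}\,dp_i/p_i$ is finite, $\gamma$ and $\dot\gamma$ extend continuously to the compact cube $p\in[0,\infty]^k$.

*Passage to the boundary.* Let $P(p)=(L_0,L_\alpha,q_i)$ be the state at $\tau=0$. There $v=\epsilon e^\eta$, and

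$$
vL_0=1-\sum_j\frac{2p_j^2}{1+p_j^2}+\dot\gamma_0,\qquad vL_\alpha=\frac{2p_\alpha^2}{1+p_\alpha^2}+\dot\gamma_\alpha,\qquad vq_i=\frac{2p_i\,e^{\xi_i}}{1+p_i^2}. \tag{20}
$$

So $P$ also extends continuously to the cube, and $|\mathcal D_iP|\leq K\mu_i^{1/8}$. Its image is a compact subset of $\{\mathcal C=0,\ \theta\geq d\}$. By the last paragraph of Sec. III B, this set lies in the basin of (11). The functions (12) and their gradients are therefore bounded on the image.

It follows that

$$
G_\alpha(p):=2(\gamma_0-\gamma_\alpha)\big|_{\tau=0}+2(\Gamma_0-\Gamma_\alpha)\big(P(p)\big)
$$

is continuous on the cube, with $|\mathcal D_iG_\alpha|\leq K\mu_i^{1/8}$. In terms of $G_\alpha$, Eq. (13) becomes

$$
R_\alpha=\frac{\epsilon^2\,e^{G_\alpha}}{(1+p_\alpha^2)\prod_j(1+p_j^2)^2},\qquad
\frac{n_i}{\kappa}=\frac{2p_i}{1+p_i^2}\;\frac{e^{G_i}}{\prod_j(1+p_j^2)} . \tag{21}
$$

These formulas are exact and cover all vacuum black holes. The factor $2p_i/(1+p_i^2)$ is small both for small and for large $p_i$, which is why each plane offers two choices.

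### C. The $2^k$ branches

Fix $n$. The $G_i$ are bounded, and $\mu_i\leq2p_i/(1+p_i^2)\leq2\mu_i$. Dividing the equations for $n_i/\kappa$ by one another shows that all ratios $\mu_i/\mu_j$ are bounded, uniformly over all solutions. If the $\mu_i$ stay away from zero, (21) bounds $\kappa$.

Hence, given any $Z>0$, every solution with sufficiently large $\kappa$ has $z_i:=-\ln\mu_i\geq Z$ for all $i$. It lies near the corner of the cube labelled by $S=\{i:p_i>1\}$.

Near that corner, the logarithm of (21) reads

$$
\ln\frac{\kappa}{n_i}=(M_Sz)_i+c_i+e_i(z),\qquad (M_Sz)_i=z_i+2\sum_{j\in S}z_j . \tag{22}
$$

Here the $c_i$ are constants, and $e$ and its first derivatives are $O(e^{-Z/8})$ on the region $\{z_i\geq Z\}$. The matrix $M_S$ has determinant $\omega$, and it satisfies $M_S\mathbf 1=\omega\mathbf 1$ for $\mathbf 1=(1,\dots,1)$. So (22) is equivalent to

$$
z=\frac{\ln\kappa}{\omega}\,\mathbf 1-M_S^{-1}\big(\ln n+c+e(z)\big).
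$$

Choose $Z$ so large that, for every $S$, the right-hand side has Lipschitz constant at most $1/2$ on this closed convex region. For large $\kappa$ it also maps the region into itself. It therefore has exactly one fixed point there. Each of the $2^k$ corners carries exactly one black hole, and there are no others.

### D. Horizon areas

Let $s=|S|$, and let $\chi_\alpha$ equal $1$ for $\alpha\in S$ and $0$ otherwise. As $p$ approaches the corner $S$, we have $g\to\epsilon^2\zeta^\omega$ and $\bar u_i\to0$ pointwise.

By (18) and dominated convergence, we may pass to the limit in the integrated form of (16). All components of $\gamma$ then equal $\eta/d$, and

$$
\ddot\eta=d^2\epsilon^2\zeta^\omega e^{2\eta}.
$$

The solution that vanishes at $\tau=-\infty$ is

$$
e^{-\eta}=1-(\zeta/\zeta_*)^\omega,\qquad \zeta_*^\omega=\left(\frac{2\omega}{d\,\epsilon}\right)^2 .
$$

This is a Kasner-AdS geometry [14], with its conformal boundary at $\zeta=\zeta_*$.

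Along this limiting trajectory $q_i=0$, so $v(L_0-L_\alpha)$ is constant. By (20) it equals $1-2s-2\chi_\alpha$. Integrating over $\tau$ from $0$ to $\frac12\ln\zeta_*$ gives the corner values

$$
e^{G_\alpha}=\zeta_*^{\,1-2s-2\chi_\alpha}.
$$

Set $\Pi=\prod_{j\in S}(p_j\zeta_*)$. Up to factors $1+o(1)$, Eq. (21) then gives

$$
R_\alpha\simeq\left(\frac{2\omega}{d}\right)^2\frac{1}{\Pi^4\,(p_\alpha\zeta_*)^{2\chi_\alpha}},\qquad
\frac{n_i}{2\kappa}\simeq\frac1{p_i\zeta_*\,\Pi^2}\quad(i\in S),
$$

where $(p_\alpha\zeta_*)^{2\chi_\alpha}$ is understood as $1$ for $\alpha\notin S$.

The first relation and (13) give $A\simeq(2\omega\kappa/d)^{d-1}\Pi^{-2d}$. The second gives $\prod_{i\in S}(n_i/2\kappa)\simeq\Pi^{-\omega}$. Eliminating $\Pi$ yields (14) and completes the proof of Theorem 2. $\square$

### E. Equal NUT parameters and charged branches

The closed-form solution [4] provides a check. For $m=0$ and $n_i=n$, it has

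$$
\kappa=\frac{d\,(r_h^2+n^2)}{2r_h},\qquad A=(r_h^2+n^2)^k .
$$

At large $\kappa$ there are two roots $r_h$. They give $A\simeq(2\kappa/d)^{d-1}$ and $A\to n^{2k}$, in agreement with (14) for $S=\emptyset$ and $S=\{1,\dots,k\}$.

The other $2^k-2$ solutions with the same boundary and temperature lie outside the known family. By uniqueness in each corner, they are invariant under the permutations of the planes that preserve $S$. However, $\nu_i\neq\nu_j$ for $i\in S$ and $j\notin S$. They therefore break the $U(k)$ rotational symmetry of the boundary to $U(s)\times U(k-s)$. Up to relabelling they form $k-1$ new families, distinguished by the exponent in (14).

Finally, for general $n_i$, the Jacobian of (22) is invertible at each of the $2^k$ solutions, and $R_\alpha$ is $C^1$ in the horizon fields. By the implicit function theorem, every one of these solutions has charged counterparts with the same $n_i$ and $T$, for all sufficiently small $E(0)$ and $H_i(0)$.

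## V. Conclusions

We have shown that planar AdS black holes with arbitrary NUT parameters exist in pure Einstein gravity, in even and odd dimensions. The axions and curvature corrections of Ref. [6] are needed to keep the profile $b_i^2=r^2+n_i^2$, but not to realize the boundary metric (1). The same construction gives multi-NUT solutions of Einstein-Maxwell theory, a problem left open there. In vacuum, the temperature is bounded below in terms of the NUT parameters. At high temperature there are exactly $2^k$ black holes, including symmetry-breaking ones when the parameters coincide.

Several questions remain. Our count applies to the ansatz (3) at high temperature, and we have not determined how the branches merge as the temperature is lowered. We do not claim that the bound of Theorem 2(a) or the range (10) is optimal. In the charged case we prescribed the Maxwell field at the horizon, and a count at fixed boundary sources is still missing. Our regularity statements cover the exterior and a neighborhood of the horizon, but not the deep interior. The free energies and the dynamical stability of the new branches also remain to be studied.
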